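\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\def\D{{\mathbb{D}}}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\N{{\mathbb{N}}}
\def\T{{\mathbb{T}}}
\def\UU{{\mathcal{U}}}
\def\e{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}
\title{Abel universality and Ces\`aro means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how Abel universality of a function $f$ holomorphic in the unit disc is related to the universality, on the unit circle, of its Ces\`aro means of order $\alpha>-1$. We first construct an Abel universal function whose Ces\`aro means of every order tend to infinity uniformly on $\{|z|\geq1\}$, faster than any prescribed subexponential sequence. We then prove that a set $E\subset(-1,\infty)$ is the set of orders for which some $f$ is universal if and only if $E$ is a $G_\delta$ set and $E+1\subset E$. The function can be chosen Abel universal or not, at will. In particular, universality of order $\alpha$ implies universality of order $\beta$ exactly when $\beta-\alpha$ is a non-negative integer. This completes the comparison of classes of universal functions begun by Charpentier and Mouze, and answers a question of theirs.
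\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the open unit disc, $\T$ its boundary, and $H(\D)$ the space of functions holomorphic in $\D$. For $f=\sum_ka_kz^k\in H(\D)$ and $\alpha>-1$, the Ces\`aro means of order $\alpha$ of $f$ are the polynomials
\[
\sigma_n^\alpha(f)(z)=\frac1{A_n^\alpha}\sum_{k=0}^nA_{n-k}^\alpha a_kz^k,
\qquad\text{where}\quad A_n^\alpha=\prod_{l=1}^n\Big(1+\frac\alpha l\Big).
\]
The order $0$ gives the partial sums $S_n(f)$, and the order $1$ their arithmetic means. These methods form a scale: at a point $\zeta\in\T$, summability of order $\alpha$ implies summability of every larger order, and also Abel summability, that is, the convergence of $f(r\zeta)$ as $r\to1$. We ask what remains of this scale when convergence is replaced by universality.

Let us call a sequence of continuous functions \emph{universal on $\T$} if, for every compact set $K\subsetneq\T$, every continuous function on $K$ is the uniform limit on $K$ of a subsequence. Given a sequence $\varrho=(r_n)_n$ in $[0,1)$ with limit $1$, the class $\UU_A(\D,\varrho)$ consists of the functions $f\in H(\D)$ whose dilates $f(r_n\,\cdot)$ are universal on $\T$. It is residual in $H(\D)$ \cite{Charp}. The union $\UU_A(\D)$ of these classes is the set of \emph{Abel universal functions}. It lies in the set $\UU_C(\D)$ of functions whose cluster set is $\C$ along every path in $\D$ converging to a point of $\T$. On the Ces\`aro side, we write $\UU_\alpha(\D,\T)$ for the set of $f\in H(\D)$ such that $(\sigma_n^\alpha(f))_n$ is universal on $\T$. The cases $\alpha=0$ and $\alpha=1$ are denoted by $\UU(\D,\T)$ and $\UU_{Ces}(\D,\T)$ in \cite{CM}. Finally, $\UU(\D)$ is the class of universal Taylor series of Nestoridis \cite{Nes}, whose partial sums approximate every polynomial on every compact subset of $\C\setminus\D$ with connected complement.

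Charpentier and Mouze \cite[Proposition 3.4]{CM} proved that
\begin{equation}\label{eq-CM}
\UU_A(\D,\varrho)\not\subset\UU_1(\D,\T)\qquad\text{and}\qquad
\UU_A(\D,\varrho)\subsetneq\UU_A(\D)\subsetneq\UU_C(\D).
\end{equation}
For the first assertion they keep the arithmetic means away from $0$ at the single point $1$. Charpentier, Manolaki and Maronikolakis \cite{CMM} later found Abel universal functions whose partial sums tend to $\infty$ on a given countable subset of $\T$, or almost everywhere on $\T$ and on $\C\setminus\overline\D$, or locally in capacity on $\C\setminus\overline\D$. Our first goal is to remove the exceptional sets and to treat all orders at once. Theorem \ref{thm-div} provides $f\in\UU_A(\D,\varrho)$ such that
\[
\sigma_n^\alpha(f)\to\infty\quad\text{uniformly on }\C\setminus\D,\quad\text{for every }\alpha>-1,
\]
faster than any subexponential sequence given in advance. Both the set and the rate are best possible.

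Our second goal is to compare the classes $\UU_\alpha(\D,\T)$ with each other. For universality in the sense of Nestoridis the order plays no role: replacing $S_n(f)$ by $\sigma_n^\alpha(f)$ in the definition of $\UU(\D)$ does not change the class. This is due to Bayart \cite{Bay} for integer orders and to Katsoprinakis \cite{Kat} for all $\alpha>-1$. On the circle, it is known that $\UU_0(\D,\T)\subset\UU_1(\D,\T)$, and whether equality holds was left open in \cite[Section 3]{CM}. We show that the circle behaves very differently. Put
\[
E(f)=\{\alpha>-1:\,f\in\UU_\alpha(\D,\T)\}.
\]
According to Theorem \ref{thm-main}, \emph{the sets $E(f)$ are exactly the $G_\delta$ subsets $E$ of $(-1,\infty)$ such that $E+1\subset E$}. In particular
\[
\UU_\alpha(\D,\T)\subset\UU_\beta(\D,\T)\quad\Longleftrightarrow\quad\beta-\alpha\in\{0,1,2,\dots\}.
\]
So the question of \cite{CM} has a negative answer, and the classes do not even increase with the order. Moreover, every such $E$ is realised in each of the four layers into which the chain in \eqref{eq-CM} divides $H(\D)$. Thus the position of $f$ in this chain and the set $E(f)$ are independent of each other.

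\medskip

Notation is fixed in Section \ref{sec-prelim}. Section \ref{sec-div} is devoted to uniform divergence. In Section \ref{sec-orders} we state the description of the sets $E(f)$ and prove that its conditions are necessary. Section \ref{sec-sep} contains the main tool, a family of polynomials whose means are small for some orders and large for others. The construction is completed in Section \ref{sec-constr}.

\section{Preliminaries}\label{sec-prelim}

We write $\N=\{0,1,2,\dots\}$, $I=(-1,\infty)$ and $\Delta_r=\{|z|\leq r\}$. The supremum norm on a set $Y$ is $\|\cdot\|_Y$, and $\val(P)$ is the order of vanishing at $0$ of a polynomial $P$. The letters $c,C$ denote positive constants which may change from line to line. The following conventions are used throughout.

\begin{itemize}
\item $\varrho=(r_n)_n$ is a sequence in $[0,1)$ with limit $1$.
\item An \emph{arc} is a closed arc of $\T$ other than $\T$ itself. For an arc $K$ we set $\widehat K=\{t\zeta:\,1/2\leq t\leq1,\ \zeta\in K\}$.
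\item $(K_j,\vp_j)_{j\geq1}$ lists, infinitely often each, the pairs formed by an arc whose endpoints are roots of unity and a polynomial with coefficients in $\mathbb Q+i\mathbb Q$. By Mergelyan's theorem, it suffices to test universality on $\T$ on these pairs.
\end{itemize}

The number $A_n^\alpha$ is a polynomial of degree $n$ in $\alpha$, positive on $I$. We have $\sum_nA_n^\alpha u^n=(1-u)^{-\alpha-1}$ for $|u|<1$, and $A_n^\alpha=A_{n-1}^\alpha+A_n^{\alpha-1}$, where $A_{-1}^\alpha=0$. If $B\subset I$ is compact, there are $C>0$ and $\kappa\in\N$ such that
\begin{equation}\label{eq-A}
A_n^\alpha\leq(n+1)^\kappa\quad\text{and}\quad A_{n-k}^\alpha\leq C(k+1)A_n^\alpha
\qquad(\alpha\in B,\ 0\leq k\leq n).
\end{equation}
For the first inequality, take $\kappa\geq\max B$. For the second, let $a=\min(0,\min B)$ and note that $A_{n-k}^\alpha/A_n^\alpha\leq\prod_{l=1}^k l/(l+a)\leq k/(1+a)$ if $k\geq1$. For fixed $k$, this quotient tends to $1$ uniformly on $B$ as $n\to\infty$. Hence, for any polynomial $P$,
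\begin{equation}\label{eq-pol}
\sup_{\alpha\in B}\|\sigma_n^\alpha(P)-P\|_\T\to0\quad\text{as }n\to\infty.
\end{equation}

We shall use Mergelyan's theorem in the following form, obtained by applying it to $z^{-N-1}u(z)$.

\begin{lemme}\label{lem-Merg}
Let $Y$ be a compact set with connected complement which contains $\Delta_r$, $r>0$. Let $u$ be continuous on $Y$, holomorphic in its interior, and zero on $\Delta_r$. For any $N\in\N$ and $\e>0$, there is a polynomial $P$ with $\val(P)>N$ and $\|P-u\|_Y\leq\e$.
\end{lemme}

\section{Abel universal functions with uniformly divergent means}\label{sec-div}

\begin{thm}\label{thm-div}
Let $(\omega_n)_n$ be a sequence of positive numbers with $\omega_n^{1/n}\to1$. For any $\varrho$, there exists $f\in\UU_A(\D,\varrho)$ such that, for every $\alpha>-1$,
\[
\inf_{|z|\geq1}\frac{|\sigma_n^\alpha(f)(z)|}{\omega_n|z|^n}\to\infty\quad\text{as }n\to\infty.
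\]
\end{thm}

\begin{rem}{\rm
By \eqref{eq-A}, every $f\in H(\D)$ satisfies $\limsup_n\|\sigma_n^\alpha(f)\|_\T^{1/n}\leq1$, and $\sigma_n^\alpha(f)\to f$ in $\D$. So no exponential rate is possible, and no point can be added to the set of divergence.}
\end{rem}

The idea is to find an Abel universal function whose coefficients look locally like a geometric progression. We fix a non-increasing sequence $(\delta_n)_n$ with limit $0$ such that
\begin{equation}\label{eq-delta}
\delta_n\geq\frac1{\log(n+2)}\quad\text{and}\quad(1+\delta_n)^n\geq\omega_ne^{\sqrt n}\qquad(n\geq1).
\end{equation}

\begin{defi}
A power series $g=\sum_ka_kz^k$ with non-zero coefficients is \emph{admissible} if its ratios $q_k=a_{k+1}/a_k$ are equal to a constant $q(g)$ for large $k$ and satisfy
\begin{equation}\label{eq-adm}
|q_k|>1+\delta_k\quad\text{and}\quad|q_{k+1}-q_k|<(k+1)^{-1/3}\qquad(k\in\N).
\end{equation}
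\end{defi}

Such a series has radius of convergence $R(g)=1/|q(g)|<1$. We identify it with its sum, a rational function whose only finite pole is $1/q(g)$. We shall push this pole towards $\T$ as in the classical proof of Runge's theorem. The first lemma shows that the ratios vary slowly during this operation.

\begin{lemme}\label{lem-push}
Let $0<\e\leq1/8$ and $M=J^2$, where $J\geq1$ is an integer. Set $b_k=\sum_{m=0}^M\binom km\e^m$ and $p_k=b_{k+1}/b_k$. Then $0\leq p_k-p_{k+1}\leq1/J$ for all $k\in\N$, and
\[
1+\frac{\e M}{M+\e k}\leq p_k\leq1+\frac M{k+1-M}\qquad(k\geq M).
\]
\end{lemme}

\begin{proof}
Let $h_k=\e^M\binom kM/b_k\in[0,1]$, which is zero for $k<M$. Pascal's rule gives $p_k=1+\e(1-h_k)$. For $k\geq M$ put $t_k=(k+1)/(k+1-M)$. Since $\binom{k+1}m\leq t_k\binom km$ for $m\leq M$, we have $p_k\leq t_k$, which is the upper bound. It follows that $h_{k+1}/h_k=t_k/p_k\geq1$, so $(h_k)_k$ is non-decreasing and $(p_k)_k$ is non-increasing. Keeping only the last two terms of $b_k$, we get $1/h_k\geq1+M/(\e k)$, which gives the lower bound.

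It remains to check that $h_{k+1}-h_k\leq e/J$. If $k<2M$, then $h_{k+1}\leq h_{2M}\leq(4\e)^M\leq1/J$. Let $k\geq2M$. For $l\geq k$ we have $p_l\leq p_k$ and $\log t_l-\log t_{l+1}\leq t_l-t_{l+1}\leq1/M$. Therefore
\[
\log\frac1{h_k}\geq\log\frac{h_{k+J}}{h_k}=\sum_{l=k}^{k+J-1}\log\frac{t_l}{p_l}\geq J\log\frac{h_{k+1}}{h_k}-1.
\]
Hence $h_{k+1}/h_k\leq(e/h_k)^{1/J}\leq1+e/(Jh_k)$, as required.
\end{proof}

\begin{lemme}\label{lem-step}
Let $g$ be admissible, $0<r<R(g)$, $r<r'<1$ and $\eta>0$. Let $K$ be an arc and $\vp$ a polynomial. There exist a term $R>r'$ of $\varrho$ and an admissible series $\tilde g$ with $R(\tilde g)>R$ such that
\[
\|\tilde g-g\|_{\Delta_r}<\eta\quad\text{and}\quad\|\tilde g(R\,\cdot)-\vp\|_K<\eta.
\]
\end{lemme}

\begin{proof}
Fix $\zeta\in\T\setminus K$ and $0<\e\leq1/8$ such that $1+\e<|q(g)|$ and $\e<\dist(\zeta,[0,1]K)$.

\smallskip
\emph{Step 1: moving the pole to $\zeta/(1+\e)$.} Let $\gamma:[0,1]\to\{1+\e\leq|q|\leq|q(g)|\}$ be a Lipschitz path from $q(g)$ to $(1+\e)\bar\zeta$. For large $N$, let $g_1$ have the same coefficients as $g$ up to the index $N$, and ratios $\gamma(\min(1,k/N-1))$ for $k\geq N$. The new ratios have increments $O(1/N)$ and are constant from the index $2N$ on. So $g_1$ is admissible if $N$ is large. Its coefficients are dominated in modulus by those of $g$, so we can also ensure that $\|g_1-g\|_{\Delta_r}<\eta/4$.

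\smallskip
\emph{Step 2: approximation.} Choose a term $R>r'$ of $\varrho$ and a number $R'$ with $1/(1+\e)<R'<R$. For $0<\eta'<\eta/4$, Runge's theorem gives a polynomial $P$ such that $\|P\|_{\Delta_{R'}}\leq\eta'$ and such that the rational function $g_2=g_1+P$ satisfies $\|g_2(R\,\cdot)-\vp\|_K<\eta/4$. The $k$th coefficient of $g_1$ has modulus at least $c(1+\e)^k$. By Cauchy's inequalities, for small $\eta'$ the $k$th ratios of $g_1$ and $g_2$ differ by at most $C\eta'((1+\e)R')^{-k}$, with $C$ independent of $\eta'$. Now $(1+\e)R'>1$, and $g_1$ satisfies both inequalities in \eqref{eq-adm} with a margin of at least $c(k+1)^{-1/3}$. So $g_2$ is admissible if $\eta'$ is small. For $k$ at least some $k_0$, its $k$th coefficient is $a\bar\zeta^k(1+\e)^k$, where $a\neq0$ is a constant.

\smallskip
\emph{Step 3: pushing the pole beyond the radius $R$.} Choose $0<s<\e$ with $(1+s)R<1$, and then an integer $D\geq1+1/s$ such that
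\[
\theta:=\frac\e s\big((1+s)R\big)^D<1.
\]
Let $M=J^2>k_0$ and let $b_k,p_k$ be as in Lemma \ref{lem-push}. Note that $b_k=(1+\e)^k$ for $k\leq M$. Replacing the $k$th coefficient of $g_2$ by $a\bar\zeta^kb_k$ for all $k>M$, we obtain a series $g_3$ which converges in $\D$. With $x=\bar\zeta z$, the formula $\sum_k\binom kmx^k=x^m(1-x)^{-m-1}$ yields the identity between rational functions
\[
g_3(z)-g_2(z)=-\frac a{1-(1+\e)x}\Big(\frac{\e x}{1-x}\Big)^{M+1}.
\]
On the compact set $\Delta_r\cup RK$ we have $|\e x|<|1-x|$, because $(1+\e)r<1$ and $\e<\dist(\zeta,RK)$. So $g_3\to g_2$ uniformly on this set as $J\to\infty$.

Finally, let $\tilde g$ have the same coefficients as $g_3$ up to the index $DM$, and constant ratios $\bar\zeta p_{DM}$ from there on. Its ratios are those of $g_2$ for $k\leq M-1$, and are equal to $\bar\zeta p_{\min(k,DM)}$ for $k\geq M-1$. By Lemma \ref{lem-push}, the latter have modulus at least $1+\e/(1+\e D)$, and their increments are at most $M^{-1/2}$ and vanish from the index $DM$ on. Thus $\tilde g$ is admissible for large $J$. The lemma also gives $p_k\leq p_{DM}\leq1+s$ for $k\geq DM$. Hence $R(\tilde g)>R$ and, since $b_k\leq(\e/s)^M(1+s)^k$,
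\[
\|\tilde g-g_3\|_{\Delta_R}\leq\frac{|a|\,b_{DM}R^{DM}}{1-(1+s)R}\leq\frac{|a|\,\theta^M}{1-(1+s)R}.
\]
It suffices to take $J$ large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-div}]
Start from $g_0=\sum_k(2+\delta_0)^kz^k$ and $R_0=R(g_0)/2$. Lemma \ref{lem-step} gives inductively admissible series $g_j$ and terms $R_j$ of $\varrho$, $j\geq1$, such that $R_{j-1}<R_j<R(g_j)$, $R_j\to1$, and
\[
\|g_j-g_{j-1}\|_{\Delta_{R_{j-1}}}<2^{-j-1},\qquad\|g_j(R_j\,\cdot)-\vp_j\|_{K_j}<2^{-j-1}.
\]
The $g_j$ converge locally uniformly in $\D$ to a function $f=\sum_ka_kz^k\in H(\D)$ with $\|f(R_j\,\cdot)-\vp_j\|_{K_j}\leq2^{-j}$. So $f\in\UU_A(\D,\varrho)$. Passing to the limit in the coefficients, we get $|a_0|\geq1/2$ and $|a_{k+1}|\geq(1+\delta_k)|a_k|$, and then the ratios $q_k$ of $f$ satisfy \eqref{eq-adm} with non-strict inequalities.

For $0\leq m\leq n$, both $a_{n-m}/a_n=(q_{n-1}\cdots q_{n-m})^{-1}$ and $q_n^{-m}$ have modulus at most $(1+\delta_n)^{-m}$. If $n$ is large and $m\leq\log^3n$, they differ by at most $2m^2n^{-1/3}$. Therefore, for $|z|\geq1$,
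\begin{align*}
\bigg|\frac{A_n^\alpha\sigma_n^\alpha(f)(z)}{a_nz^n}-\Big(1-\frac1{q_nz}\Big)^{-\alpha-1}\bigg|
&=\bigg|\sum_{m=0}^nA_m^\alpha\frac{a_{n-m}}{a_n}z^{-m}-\sum_{m=0}^\infty A_m^\alpha(q_nz)^{-m}\bigg|\\
&\leq\frac2{n^{1/3}}\sum_{m\leq\log^3n}m^2A_m^\alpha+2\sum_{m>\log^3n}\frac{A_m^\alpha}{(1+\delta_n)^m}.
\end{align*}
This tends to $0$, by \eqref{eq-A} and \eqref{eq-delta}. As $|1-1/(q_nz)|\leq2$, we conclude that, for large $n$ and all $|z|\geq1$,
\[
|\sigma_n^\alpha(f)(z)|\geq2^{-\alpha-2}\frac{|a_n||z|^n}{A_n^\alpha}\geq2^{-\alpha-3}\frac{e^{\sqrt n}}{(n+1)^\kappa}\,\omega_n|z|^n.\qedhere
\]
\end{proof}

\section{Orders of Ces\`aro universality}\label{sec-orders}

The space $H(\D)$ is the disjoint union of the four sets
\begin{equation}\label{eq-layers}
\UU_A(\D,\varrho),\quad\UU_A(\D)\setminus\UU_A(\D,\varrho),\quad\UU_C(\D)\setminus\UU_A(\D),\quad H(\D)\setminus\UU_C(\D).
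\end{equation}
Our main result describes the sets $E(f)$ which occur in each of them.

\begin{thm}\label{thm-main}
A set $E\subset I$ is equal to $E(f)$ for some $f\in H(\D)$ if and only if $E$ is a $G_\delta$ set and $E+1\subset E$.

Moreover, let $E$ be such a set, and let $\mu$ and $\lambda$ be Borel probability measures on $\T$ and on $I$ respectively. For any $\varrho$, each of the four sets \eqref{eq-layers} contains a function $f$ such that $E(f)=E$ and
\begin{enumerate}[(a)]
\item for $\lambda$-almost every $\alpha\in I\setminus E$, $\sigma_n^\alpha(f)\to\infty$ uniformly on $\T$;
\item for $\mu$-almost every $z\in\T$, $\sigma_n^\alpha(f)(z)\to\infty$ for all $\alpha\in I\setminus E$.
\end{enumerate}
\end{thm}

The measures may have atoms, so (a) can be imposed on any given countable subset of $I\setminus E$. The choices $E=\alpha+\N$, and $E=I\setminus\{0\}$ with $\lambda$ the point mass at $0$, give the following.

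\begin{coro}\label{coro-incl}
For $\alpha,\beta>-1$, we have $\UU_\alpha(\D,\T)\subset\UU_\beta(\D,\T)$ if and only if $\beta-\alpha\in\N$. There exists $f\in\UU_A(\D,\varrho)$ whose Ces\`aro means of every order $\alpha\neq0$ are universal on $\T$, while $S_n(f)\to\infty$ uniformly on $\T$.
\end{coro}

We shall also see that the classes compared in \cite[Section 3]{CM} satisfy no relation beyond the known inclusions.

\begin{coro}\label{coro-table}
Each of the four sets \eqref{eq-layers} meets each of the four sets
\[
\UU(\D),\quad\UU_0(\D,\T)\setminus\UU(\D),\quad\UU_1(\D,\T)\setminus\UU_0(\D,\T),\quad H(\D)\setminus\UU_1(\D,\T).
\]
\end{coro}

We begin with the easy half of the theorem. The idea of raising the order by means of a Bernstein inequality is Bayart's \cite{Bay}.

\begin{proof}[Proof of the necessity in Theorem \ref{thm-main}]
Since $\sigma_n^\alpha(f)$ depends continuously on $\alpha$,
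\[
E(f)=\bigcap_{j\geq1}\bigcup_{n\geq j}\big\{\alpha\in I:\,\|\sigma_n^\alpha(f)-\vp_j\|_{K_j}<1/j\big\}
\]
is a $G_\delta$ set. Let $\alpha\in E(f)$, let $K$ be an arc and let $\vp$ be a polynomial. Choose an arc $K'$ containing $K$ in its relative interior. The local Bernstein inequality, a consequence of Videnskii's inequality \cite[Section 5.1]{BE}, states that $\|p'\|_K\leq Cn\|p\|_{K'}$ for all polynomials $p$ of degree at most $n$, with $C$ depending only on $K$ and $K'$. Let $p_n=\sigma_n^\alpha(f)-\vp$. From $(\alpha+1)A_m^{\alpha+1}=(m+\alpha+1)A_m^\alpha$ we get
\[
\sigma_n^{\alpha+1}(f)-\vp=p_n-\frac{z\,(p_n'+\vp')}{n+\alpha+1}.
\]
Along a subsequence for which $\|p_n\|_{K'}\to0$, the right-hand side tends to $0$ uniformly on $K$. Thus $\alpha+1\in E(f)$.
\end{proof}

\section{Separation of orders}\label{sec-sep}

The preceding proof works because raising the order by $1$ is a differential operation, and hence a local one. The next proposition shows that no change of order is local unless it is an increase by a non-negative integer.

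\begin{prop}\label{prop-sep}
Let $K$ be an arc, and let $L,F$ be compact subsets of $I$ with $(L+\N)\cap F=\emptyset$. There exist $C>1$, $d\in\N$, numbers $\eta_M$ which are $O(M^{-p})$ for every $p$, and Laurent polynomials $Q_M(z)=\sum_{j=-M}^dc_jz^j$, where $c_j=c_j(M)$, such that for all large $M$ and all $z\in\widehat K$:
\begin{enumerate}
\item $\sum_j|c_j|\leq C^M$;
\item $|Q_M(z)|\leq\eta_M$;
\item $\big|\sum_{j\leq l}A_{l-j}^\alpha c_jz^j\big|\leq\eta_MA_l^\alpha$ for all $\alpha\in L$ and $l\in\N$;
\item $\big|\sum_{j\leq0}A_{-j}^\alpha c_jz^j\big|\geq1$ for all $\alpha\in F$.
\end{enumerate}
\end{prop}

For the geometric sequence $c_j=v^{-j}$ with $v$ small, the sum in (4) is $(1-v/z)^{-\alpha-1}$. We continue this function of $v$ to the Riemann surface of the logarithm near $\infty$, where different orders give different exponentials, and we separate these by a Fourier integral. The continuation is carried out with finitely many coefficients by the classical device of re-expanding in a conformal variable.

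\begin{proof}
After a rotation we may assume that $-1\notin K$. Put $B=L\cup F\cup\{0\}$. Throughout, $\alpha\in B$, $z\in\widehat K$ and $l\in\N$, and the constants depend neither on these parameters nor on $M$.

\smallskip
\emph{Step 1: analytic continuation.} Let $v(\tau)=1-e^\tau$ and $u(\tau)=v(\tau)/z$. On $[0,3]$ we have $v\leq0$, so $u\notin[1,\infty)$. By compactness, $[0,3]$ has a bounded convex open neighbourhood $V$ such that $u(\tau)$ stays in a fixed compact set $Y\subset\C\setminus[1,\infty)$ for all $\tau\in V$ and $z\in\widehat K$. On the half-plane $H=\{\Re\tau>2\}$ we have $|u|\geq|v|>2$. The domain $W=V\cup H$ is star-shaped about $3$, and $1-u$ has no zero in it. We define $(1-u)^{-\alpha-1}$ on $W$ by means of the logarithm of $1-u$ that vanishes at $\tau=0$, and we set
\begin{equation}\label{eq-Phi}
\Phi_l=u^{-l}(1-u)^{-\alpha-1}-\sum_{j=1}^lA_{l-j}^\alpha u^{-j}.
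\end{equation}
On $V$ we have $\Phi_l=T_l^\alpha\circ u$, where $T_l^\alpha$ is the analytic continuation to $\C\setminus[1,\infty)$ of $\sum_{m\geq0}A_{l+m}^\alpha w^m$. So $\Phi_l$ is holomorphic in $W$. We claim that
\begin{equation}\label{eq-bound}
\|\Phi_l\|_W\leq CA_l^\alpha.
\end{equation}
On $H$ we have $|1-u|\geq1$, so $|\Phi_l|\leq2^{-l}A_0^\alpha+\sum_{j=1}^l2^{-j}A_{l-j}^\alpha$, and \eqref{eq-A} applies. To deal with $V$, choose $C_0\geq1$ with $|1-tw|\geq1/C_0$ for $t\in[0,1]$ and $w\in Y$. If $-1<\alpha\leq0$, the $A_m^\alpha$ are the moments of a probability measure $\nu_\alpha$ on $[0,1]$: its density is proportional to $t^\alpha(1-t)^{-\alpha-1}$ if $\alpha<0$, and $\nu_0$ is the point mass at $1$. Hence
\[
|T_l^\alpha(w)|=\bigg|\int_0^1\frac{t^l}{1-tw}\,d\nu_\alpha(t)\bigg|\leq C_0A_l^\alpha\qquad(w\in Y).
\]
For every $\alpha>0$ we have $(1-w)T_l^\alpha(w)=A_{l-1}^\alpha+T_l^{\alpha-1}(w)$. By induction on $k\in\N$, it follows that $\|T_l^\alpha\|_Y\leq C_0^{k+1}A_l^\alpha$ for all $\alpha\in(-1,k]$. This proves \eqref{eq-bound}.

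\smallskip
\emph{Step 2: a functional which selects the orders.} The set $L+1+\N$ is closed and disjoint from $F+1$. Choose a smooth compactly supported function $\psi:\R\to[0,1]$ equal to $0$ on the first set and to $1$ on the second, and an integer $d\geq1$ such that $\psi=0$ on $[d,\infty)$. Write $\psi(s)=\int_\R e^{-isy}\chi(y)\,dy$, with $\chi$ in the Schwartz class. Fix $x\geq3$ so large that $(1-2e^{-x})^{-\alpha-1}\leq3/2$ for all $\alpha\in B$. For $G$ bounded and continuous on the line $\Re\tau=x$, put
\[
\Lambda(G)=\int_\R G(x+iy)\chi(y)\,dy,\qquad\text{so that}\quad\Lambda(e^{-s\tau})=e^{-sx}\psi(s)\quad(s\in\R).
\]
Since $1-u=z^{-1}e^\tau(1-(1-z)e^{-\tau})$, on $H$ we have
\[
u^{-l}(1-u)^{-\alpha-1}=\theta\,(-z)^le^{-(\alpha+1+l)\tau}(1-e^{-\tau})^{-l}\big(1-(1-z)e^{-\tau}\big)^{-\alpha-1},
\]
where $\theta$ does not depend on $\tau$ and $|\theta|=|z|^{\alpha+1}$. On the line $\Re\tau=x$, this is a uniformly convergent series in the exponentials $e^{-s\tau}$ with $s\in\alpha+1+l+\N$. Consequently
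\begin{equation}\label{eq-zero}
\Lambda\big(u^{-l}(1-u)^{-\alpha-1}\big)=0\qquad\text{if }\alpha\in L\text{ or }l\geq d.
\end{equation}
In the same way, $\Lambda(v^{-j})=0$ for $j\geq d$. On the other hand, if $\alpha\in F$, then $\psi(\alpha+1)=1$, and the choice of $x$ gives
\begin{equation}\label{eq-nonzero}
\begin{split}
\big|\Lambda\big((1-u)^{-\alpha-1}\big)\big|
&=|\theta|e^{-(\alpha+1)x}\bigg|1+\sum_{m\geq1}A_m^\alpha(1-z)^me^{-mx}\psi(\alpha+1+m)\bigg|\\
&\geq\tfrac12(2e^x)^{-1-\max B}=:b.
\end{split}
\end{equation}

\smallskip
\emph{Step 3: truncation.} Let $\xi:W\to\D$ be a conformal bijection with $\xi(0)=0$. Every function $G$ holomorphic in $W$ has an expansion $\sum_kG_k\xi^k$; let $\Pi_MG=\sum_{k\leq M}G_k\xi^k$. We define
\[
c_j=\Lambda(v^{-j})\quad(j\geq1),\qquad c_{-m}=\Lambda\big(\Pi_M(v^m)\big)\quad(m\geq0).
\]
Then $c_j=0$ for $j\geq d$ and, since $v(0)=0$, also for $j<-M$. Choose $0<r<1$ such that $|v|\leq1$ where $|\xi|\leq r$. By Cauchy's inequalities, $|\Pi_M(v^m)|\leq(M+1)r^{-M}$ on $W$, and (1) follows.

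Near $\tau=0$ we have $\Phi_l=\sum_mA_{l+m}^\alpha z^{-m}v^m$, so $\Lambda(\Pi_M\Phi_l)=\sum_{j\leq0}A_{l-j}^\alpha c_jz^j$. Together with \eqref{eq-Phi}, this gives
\begin{equation}\label{eq-key}
\sum_{j\leq l}A_{l-j}^\alpha c_jz^j=\Lambda\big(u^{-l}(1-u)^{-\alpha-1}\big)+\Lambda(\Pi_M\Phi_l-\Phi_l).
\end{equation}
The function $-\log|\xi|$ is positive and harmonic in the half-plane $H$. By Harnack's inequality, $-\log|\xi(x+iy)|\geq c/(1+y^2)$ for all real $y$. So, by \eqref{eq-bound} and Cauchy's inequalities, at the point $x+iy$ and for every $p\in\N$,
\[
\frac{|\Pi_M\Phi_l-\Phi_l|}{A_l^\alpha}\leq C\frac{|\xi|^{M+1}}{1-|\xi|}\leq C(1+y^2)e^{-cM/(1+y^2)}\leq C_p\frac{(1+y^2)^{p+1}}{M^p}.
\]
As $\chi$ decreases rapidly, the last term of \eqref{eq-key} has modulus at most $\eta_MA_l^\alpha$, where $\eta_M=O(M^{-p})$ for every $p$. Now \eqref{eq-zero} gives (3), and also (2) on taking $\alpha=0$ and $l=d$. For large $M$, \eqref{eq-nonzero} gives (4) with $b/2$ in place of $1$. It remains to multiply $Q_M$ and $\eta_M$ by $2/b$.
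\end{proof}

\section{Functions with prescribed orders of universality}\label{sec-constr}

We fix the measures $\mu$ and $\lambda$ of Theorem \ref{thm-main}. The scheme of the construction is to alternate approximation steps with small corrections that keep certain sums away from $0$. Corrections of this kind appear in \cite{CM,CMM}; see also \cite{KM} for universality combined with divergence almost everywhere. Here they are random combinations of the polynomials of Proposition \ref{prop-sep}. The next lemma allows us to control a whole curve of parameters at once.

For $m\geq1$, divide $[-\frac12,\frac12)+i[-\frac12,\frac12)$ into $m^2$ half-open squares of side $1/m$, and let $\mathcal G_m$ be the set of their centres.

\begin{lemme}\label{lem-grid}
Let $U,V$ be complex polynomials of degree at most $k$, where $k\geq1$, and let $t$ be uniformly distributed on $\mathcal G_m$. With probability at least $1-20k/m$, we have $|U+tV|\geq|V|/(2m)$ everywhere on $\R$. The same holds with $\T$ in place of $\R$.
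\end{lemme}

\begin{proof}
We may assume that $V\neq0$. On $\R$, the real and imaginary parts of $-U/V$ are quotients of real polynomials of degree at most $2k$. Each is constant or has at most $4k$ critical points. So $\{s\in\R:\,V(s)\neq0\}$ is a union of at most $9k+1$ intervals on which both parts are monotone. The image of such an interval under $-U/V$ meets fewer than $2m$ of the squares, since the row and column indices vary monotonically. Thus at most $20km$ squares are met in all. If $t$ is the centre of any other square, then $|t+U/V|\geq1/(2m)$ at every real point where $V\neq0$. For $\T$, substitute $z=(s-i)/(s+i)$, multiply both polynomials by $(s+i)^k$, and use continuity at $z=1$.
\end{proof}

\begin{lemme}\label{lem-corr}
Let $K,L,F$ be as in Proposition \ref{prop-sep}, and let $0<r<1$ and $\e>0$. There exists $N_0=N_0(K,L,F,r,\e)$ with the following property. For every $N\geq N_0$, every polynomial $P$ and every sufficiently large $n$, there is a polynomial $G$ with $\val(G)>N$ such that
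\begin{enumerate}
\item $|G|\leq\e$ on $\Delta_r\cup\widehat K$;
\item $\|\sigma_n^\alpha(P+G)-P\|_K\leq\e$ for all $\alpha\in L$;
\item the projections on $F$ and on $\T$ of the set
\[
\big\{(\alpha,z)\in F\times\T:\,|\sigma_k^\alpha(P+G)(z)|<k\text{ for some }k\text{ with }N<k\leq n\big\}
\]
have measure at most $\e$, for $\lambda$ and for $\mu$ respectively.
\end{enumerate}
\end{lemme}

The projections in (3) are relatively open, and hence measurable.

\begin{proof}
Choose arcs $K^1,K^2$, both containing $K$, whose union is $\T$. Let $Q_M^1,Q_M^2$ be given by Proposition \ref{prop-sep} for these arcs, with common $C$ and $\eta_M$. By Runge's theorem there is a polynomial $p$ with $p(0)=1$ and $|p|\leq1/2$ on $\widehat K$. Let $\kappa$ be as in \eqref{eq-A} for $B=L\cup F\cup\{0\}$. Put $w_k=2k^4(k+1)^\kappa$ and $M_k=\lfloor\sqrt k\rfloor$. For $\nu=1,2$, define
\[
g_k^\nu(z)=\begin{cases}w_kz^kp(z)^{M_k}&\text{if }N<k\leq2N,\\ w_kz^kQ^\nu_{M_k}(z)&\text{if }k>2N.\end{cases}
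\]
If $N_0$ is large, these are polynomials of valuation greater than $N$, and
\begin{equation}\label{eq-large}
|\sigma_k^\alpha(g_k^\nu)(z)|\geq w_k/A_k^\alpha\geq2k^4\qquad(\alpha\in F,\ z\in K^\nu).
\end{equation}
This comes from $p(0)=1$ if $k\leq2N$, and from Proposition \ref{prop-sep} (4) if $k>2N$. The other parts of that proposition, together with \eqref{eq-A}, give
\begin{gather*}
\|g_k^\nu\|_{\Delta_r}\leq w_kr^{k/2}C^{\sqrt k},\qquad\|g_k^\nu\|_{\widehat K}\leq w_k\max(2^{-M_k},\eta_{M_k})\qquad(k>N),\\
\|\sigma_n^\alpha(g_k^\nu)\|_K\leq w_k\eta_{M_k}\frac{A_{n-k}^\alpha}{A_n^\alpha}\leq C(k+1)w_k\eta_{M_k}\qquad(2N<k\leq n,\ \alpha\in L).
\end{gather*}
Let $\theta_k$ be the largest of these three bounds. It does not depend on $N$, $n$ or $P$, and $\sum_k\theta_k<\infty$. We take $N_0$ so large that also
\[
\sum_{k>N_0}\theta_k\leq\frac\e4\quad\text{and}\quad\sum_{k>N_0}\frac{60}{k^2}\leq\e.
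\]
Given $N\geq N_0$ and $P$, by \eqref{eq-pol} every sufficiently large $n>2N$ satisfies
\[
\|\sigma_n^\alpha(P)-P\|_K+\sum_{N<k\leq2N}\sum_{\nu=1}^2\|\sigma_n^\alpha(g_k^\nu)-g_k^\nu\|_K\leq\frac\e2\qquad(\alpha\in L).
\]
For such an $n$, set $G=\sum_{k=N+1}^n(t_k^1g_k^1+t_k^2g_k^2)$, where the $t_k^\nu$ are independent and $t_k^\nu$ is uniformly distributed on $\mathcal G_{k^3}$. Since $|t_k^\nu|\leq1$, (1) and (2) hold for every outcome.

Fix $k\in(N,n]$ and $z\in\T$, and choose $\nu$ with $z\in K^\nu$. Condition on all the variables except $t_k^\nu$. Then
\[
A_k^\alpha\sigma_k^\alpha(P+G)(z)=U(\alpha)+t_k^\nu V(\alpha),\qquad V(\alpha)=A_k^\alpha\sigma_k^\alpha(g_k^\nu)(z),
\]
where $U$ and $V$ are polynomials in $\alpha$ of degree at most $k$. By Lemma \ref{lem-grid} and \eqref{eq-large}, with probability at least $1-20/k^2$ we have $|\sigma_k^\alpha(P+G)(z)|\geq k$ for all $\alpha\in F$.

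Now fix $k\in(N,n]$ and $\alpha\in F$ instead, and regard $\sigma_k^\alpha(P+G)$ as a polynomial in $z$. The same argument, applied once for each $\nu$, shows that with probability at least $1-40/k^2$ we have $|\sigma_k^\alpha(P+G)|\geq k$ on $K^1\cup K^2=\T$.

By Fubini's theorem, the sum of the two measures in (3) has expectation at most $\sum_{k>N}60/k^2\leq\e$. So some outcome satisfies (3).
\end{proof}

The hypotheses on $E$ are used only through the following lemma.

\begin{lemme}\label{lem-cover}
Let $E\subset I$ be a $G_\delta$ set with $E+1\subset E$. There exist compact sets $L_s,F_s\subset I$, possibly empty, and integers $j(s)\geq1$, for $s\geq1$, such that
\begin{enumerate}
\item $(L_s+\N)\cap F_s=\emptyset$ for every $s$;
\item for every $j\geq1$, the sets $L_s$ with $j(s)=j$ cover $E$;
\item every $\alpha\in I\setminus E$ belongs to $F_s$ for all large $s$.
\end{enumerate}
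\end{lemme}

\begin{proof}
Write $E=\bigcap_{j\geq1}U_j$, where $(U_j)_j$ is a decreasing sequence of open subsets of $I$. For $\alpha\in U_j$ put $\vartheta_j(\alpha)=|\alpha|+1/\dist(\alpha,\R\setminus U_j)$. Enumerate the pairs $(j,m)$, with $j\geq1$ and $m\in\N$. If $(j,m)$ is the $s$th pair, set $j(s)=j$ and
\[
L_s=\vartheta_j^{-1}([m,m+1]),\quad O_s=\vartheta_j^{-1}\big((m-1,m+2)\big),\quad F_s=[-1+1/s,s]\setminus(O_s+\N).
\]
The sets $L_s$ and $F_s$ are compact, and (1) and (2) are clear. A point outside $E$ lies in finitely many $U_j$, and hence in finitely many $O_s$. If $\alpha\in I\setminus E$, then the finite set $(\alpha-\N)\cap I$ is disjoint from $E$, because $E+1\subset E$. So $\alpha\in O_s+\N$ for only finitely many $s$, which gives (3).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm-main}]
We first build $f$ with the required Ces\`aro means and with prescribed asymptotic values on a thin subset of $\D$, in the manner of Carleman approximation. We then choose these values.

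Fix radii $1/2=R_0<R_1<\cdots$ tending to $1$ such that each interval $(R_{s-1},R_s)$ contains a term of $\varrho$. Let $Z$ be $\{1\}$ or $\{-1,1\}$. For $s\geq1$, let $t_s\in(R_{s-1},R_s)$, and let $\Gamma_s$ be an arc containing at most one point of $Z$. Put
\[
X_s=t_s\Gamma_s\cup[R_{s-1},R_s]Z,\qquad X=\bigcup_{s\geq1}X_s,
\]
and let $h$ be any continuous function on $X$. The compact set $\Delta_{R_{s-1}}\cup X_s$ has connected complement, and its interior is that of the disc. Also, $X_s\subset\widehat{K'_s}$ for some arc $K'_s$.

\smallskip
\emph{The induction.} Let $L_s,F_s,j(s)$ be given by Lemma \ref{lem-cover}, and let $\e_s=2^{-s}$. To the steps $m=2s-1$ and $m=2s$ we attach respectively the data
\[
(K_{j(s)},L_s,F_s,R_{s-1},\e_s)\quad\text{and}\quad(K'_s,L_s,F_s,R_{s-1},\e_s).
\]
Let $N(m)$ be the corresponding threshold in Lemma \ref{lem-corr}. All these numbers are known before the induction starts. Set $f_0=0$ and $n_0=N(1)$.

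At step $m\in\{2s-1,2s\}$ we have a polynomial $f_{m-1}$ and an integer $n_{m-1}\geq N(m)$. By Lemma \ref{lem-Merg}, we choose a polynomial $P_m$ with $\val(P_m)>n_{m-1}$ and $\|P_m\|_{\Delta_{R_{s-1}}}\leq\e_s$, such that
\begin{align*}
\|f_{m-1}+P_m-\vp_{j(s)}\|_{K_{j(s)}}&\leq\e_s&&\text{if }m=2s-1,\\
\|f_{m-1}+P_m-h-e_s\|_{X_s}&\leq\e_s&&\text{if }m=2s.
\end{align*}
Here $e_s$ is a continuous function on $X_s$, equal to $f_{2s-1}-h$ on $R_{s-1}Z$ and to $0$ on $R_sZ$, whose modulus attains its maximum on $R_{s-1}Z$. It ensures that $h+e_s-f_{2s-1}$ vanishes where $X_s$ meets $\Delta_{R_{s-1}}$. We then apply Lemma \ref{lem-corr} with $N=n_{m-1}$ and $P=f_{m-1}+P_m$. It gives an integer $n_m>\max(n_{m-1},N(m+1))$ and a polynomial $G_m$, and we set $f_m=f_{m-1}+P_m+G_m$.

Since $\|f_m-f_{m-1}\|_{\Delta_{R_{s-1}}}\leq2\e_s$, the $f_m$ converge to some $f\in H(\D)$. All increments after step $m$ have valuation greater than $n_m$, so $\sigma_k^\alpha(f)=\sigma_k^\alpha(f_m)$ for $k\leq n_m$.

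\smallskip
\emph{The Ces\`aro means of $f$.} By Lemma \ref{lem-corr} (2),
\[
\|\sigma_{n_{2s-1}}^\alpha(f)-\vp_{j(s)}\|_{K_{j(s)}}\leq2\e_s\qquad(\alpha\in L_s).
\]
Each pair occurs infinitely often in the list $(K_j,\vp_j)_j$, so Lemma \ref{lem-cover} (2) shows that $E\subset E(f)$. By Lemma \ref{lem-corr} (3) and the Borel--Cantelli lemma, $\mu$-almost every $z$ and $\lambda$-almost every $\alpha$ lie in the exceptional projections at only finitely many steps. Let $z$ be such a point and let $\alpha\in I\setminus E$ be arbitrary. By Lemma \ref{lem-cover} (3), $|\sigma_k^\alpha(f)(z)|\geq k$ for all large $k$. This is (b), and (a) follows in the same way. As $\mu\neq0$, (b) implies that $E(f)\subset E$. So $E(f)=E$.

\smallskip
\emph{The values of $f$ on $X$.} We have $\|f_{2s}-h-e_s\|_{X_s}\leq2\e_s$, and in particular $|f_{2s}-h|\leq2\e_s$ on $R_sZ$. Hence $\|e_s\|_{X_s}\leq2\e_{s-1}+2\e_s=6\e_s$ for $s\geq2$. Since $\|f-f_{2s}\|_{\Delta_{R_s}}\leq4\e_s$, we obtain
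\[
\|f-h\|_{X_s}\leq12\e_s\qquad(s\geq2).
\]
It remains to choose $X$ and $h$. In each case below, $h$ is specified on a closed subset of $X$ and extended by Tietze's theorem. Except in (iii), we take $Z=\{1\}$ and $\Gamma_s=K_s$.

\begin{enumerate}[(i)]
\item Let $t_s$ be a term of $\varrho$, and let $h(t_s\zeta)=\vp_s(\zeta)$ for $\zeta\in K_s$. Then $f\in\UU_A(\D,\varrho)$.

\item Let $t_s$ not be a term of $\varrho$. Let $h(t_s\zeta)=\vp_s(\zeta)$ for $\zeta\in K_s$, and $h(r_n)=0$ whenever $r_n\geq1/2$. Then $f\in\UU_A(\D)$. But $f(r_n)\to0$, so $f\notin\UU_A(\D,\varrho)$.

\item Let $Z=\{-1,1\}$ and $\Gamma_s=\{\zeta\in\T:\,(-1)^s\Re\zeta\geq-1/2\}$. Let $h=0$ on $(-1)^{s+1}[R_{s-1},R_s]$ and $h=y_s$ on $t_s\Gamma_s$, where both $(y_{2s})_s$ and $(y_{2s+1})_s$ are dense in $\C$. Then $\min(|f(r)|,|f(-r)|)$ is bounded for $r\in[0,1)$, so $f\notin\UU_A(\D)$. Let $\gamma:[0,1)\to\D$ be a path converging to $\zeta\in\T$. For large $s$ there is $x_s$ with $|\gamma(x_s)|=t_s$, and necessarily $x_s\to1$. For $s$ of a suitable parity, $\zeta$ is in the relative interior of $\Gamma_s$. For all large $s$ of this parity we have $\gamma(x_s)\in t_s\Gamma_s$, whence $|f(\gamma(x_s))-y_s|\leq12\e_s$. So $f\in\UU_C(\D)$.

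\item Let $h=0$. Then $f(r)\to0$ as $r\to1$, so $f\notin\UU_C(\D)$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro-table}]
By the theorem of Katsoprinakis recalled in the introduction, $E(f)=I$ for every $f\in\UU(\D)$. So the last three sets are handled by Theorem \ref{thm-main} with $E=\N$, $E=1+\N$ and $E=\emptyset$ respectively.

For $\UU(\D)$, recall from \cite{Nes} that there is a countable family of compact subsets of $\C\setminus\D$ with connected complement, such that every compact set of this kind lies in a member of the family. List, infinitely often each, the pairs formed by a member of the family and a polynomial with coefficients in $\mathbb Q+i\mathbb Q$. Run the induction above with $G_m=0$ and $n_m>\max(n_{m-1},\deg f_m)$, using the $s$th pair of this list in place of $(K_{j(s)},\vp_{j(s)})$ at step $2s-1$. Then $S_{n_m}(f)=f_m$, so $f\in\UU(\D)$. The estimates on $X$ and the choices (i)--(iv) are unchanged.
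\end{proof}

When $E=\emptyset$, Theorem \ref{thm-div} shows that divergence can be achieved with no exceptional set at all. For general $E$, Theorem \ref{thm-main} determines $E(f)$ exactly, but its supplements (a) and (b) involve null sets, because Lemma \ref{lem-grid} controls only one real parameter at a time. We do not know whether they can be removed.

\begin{quest}
For which $G_\delta$ sets $E\subset I$ with $E+1\subset E$ is there $f\in H(\D)$ such that $E(f)=E$ and $\sigma_n^\alpha(f)\to\infty$ uniformly on $\T$ for every $\alpha\in I\setminus E$?
\end{quest}

\end{document}
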